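\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Pn}{\mathrm{Pn}}
\newcommand{\oF}{\overline{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\title{\bf\large ON THE RELATIVE ERROR IN TRANSLATED POISSON APPROXIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For sums of locally dependent non-negative integer valued random variables, Liu and Xia bounded the relative error of the translated Poisson approximation to a right tail probability, $x$ standard deviations above the mean. Their bound grows like the reciprocal of that probability. We obtain bounds of the optimal order $x^3$, with the same third order moment term and without their anti-concentration coefficients. Let $\la$ be the Poisson parameter. Under Cram\'er's condition, estimates of this type hold for $x\le c\sqrt\la$ when the dependence neighbourhoods have bounded size. For symmetric neighbourhoods of arbitrary size they hold for $x\le c\la^{1/4}$, and we show that the exponent $1/4$ cannot be increased. All these results come from one theorem on the discrete zero-biased distribution. We apply them to Poisson-binomial trials, 2-runs and random induced subgraphs.
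\end{abstract}

\section{Introduction}

The model for the results of this paper is Cram\'er's theorem \cite[Chapter~VIII]{Petrov75}. Let $S_n$ be the sum of $n$ independent copies of a random variable with mean $0$, variance $1$, third cumulant $\kappa_3$ and a moment generating function that is finite near the origin. Then
\begin{equation}\label{cramer}
\ln\frac{\PP(S_n\ge x\sqrt n)}{1-\Phi(x)}=\frac{\kappa_3x^3}{6\sqrt n}+O\Big(\frac{1+x}{\sqrt n}+\frac{x^4}{n}\Big),\qquad 0\le x=o(\sqrt n),
\end{equation}
where $\Phi$ is the standard normal distribution function. For a count $W$ with mean $\mu$ and variance $\sigma^2$, one can often do better with a translated Poisson distribution \cite{BX99,Roellin05}. One chooses an integer $a<\mu$ such that $\la=\mu-a$ is near $\sigma^2$, takes $Y\sim\Pn(\la)$, the Poisson distribution with mean $\la$, and studies
\[
R:=\frac{\PP(W-a\ge k)}{\PP(Y\ge k)}\qquad\text{for integers }k=\la+x\sqrt\la>\la .
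\]
For sums of locally dependent random variables, Liu and Xia \cite[Theorem~2.1]{LX} proved that
\begin{equation}\label{LXbound}
|R-1|\le\bc_2(\la,k)\sum_i\theta_i\,\E\zeta_i+\bc_1(\la,k)|\la-\sigma^2|+\PP(W-a<-1).
\end{equation}
Here $\zeta_i$ is a local term of third order, recalled in \eqref{zeta} below, and $\theta_i$ bounds the conditional point probabilities of $W$ given the variables near $i$. The factors $\bc_1$ and $\bc_2$ are explicit, but both are of order $1/\{k\PP(Y\ge k)\}$, see Remark~\ref{remLX}. The next example compares this with the true error. We write $\Gamma=\sum_i\E\zeta_i$.

\begin{exam}\label{exbin}
Let $W\sim\mathrm{Bi}(n,p)$ with a fixed rational $p\in(0,1)$, and let $n\to\infty$ so that $a=np^2$ is an integer. Then $\la=\sigma^2=np(1-p)$ and $\Gamma=p\la$. The bound \eqref{LXbound} is of order $n^{-1/2}/\PP(Y\ge k)$, so it tends to $0$ only if $x=O(\sqrt{\ln n})$. On the other hand, \eqref{cramer} applies to both $W$ and $Y$, whose third cumulants are $\la-2\Gamma$ and $\la$. Hence
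\[
\ln R\sim-\frac{x^3\,\Gamma}{3\la^{3/2}}\qquad\text{if }x\to\infty\text{ and }x=o(\sqrt n).
\]
If instead $a=0$ and $x$ is fixed, then $R\to\{1-\Phi(x/\sqrt{1-p})\}/\{1-\Phi(x)\}$, as in \cite[Example~1.2]{LX}. For large $x$ and $p\le1/2$, the logarithm of this limit is of exact order $x^2p=x^2|\la-\sigma^2|/\la$.
\end{exam}

The estimate to aim for is therefore
\begin{equation}\label{goal}
|\ln R|\le C\Big\{(1+x^2)\frac{|\la-\sigma^2|}{\la}+(1+x^3)\frac{\Gamma}{\la^{3/2}}\Big\}.
\end{equation}
Bounds that are polynomial in $x$ are known for the Poisson distribution without translation. Independent indicators are treated in \cite{CC92,BCC95} and \cite[Proposition~3.2]{LX}. Chen, Fang and Shao \cite{CFS} treat locally dependent indicators. Their bound involves the sizes of the neighbourhoods and a conditional second moment given $W$, and it needs $(1+x^2)\max_i\E X_i$ to be small, where the $X_i$ are the summands. For $1$-dependent sequences, Poisson, negative binomial and binomial approximations are studied in \cite{CV19}. More is known about normal approximation under local dependence, see \cite{LZ23,CZZ26} and, for cumulant corrections, \cite{FLS20,LLL26}. Those bounds depend on the number of summands and on the sizes of the neighbourhoods. They do not give \eqref{goal} for rare events, where $\Gamma$ is much smaller than $\la$.

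We prove a version of \eqref{goal} with a truncation remainder under the dependence assumption of \cite{LX} alone, and we determine how far it extends under Cram\'er's condition. The answer depends on the neighbourhoods. If their sizes are bounded, the range is $x\le c\sqrt\la$. If they are not, the range is $x\le c\la^{1/4}$, and the estimate can fail at $x\asymp\la^{1/4}(\ln\la)^{3/2}$.

The proofs use the Stein--Chen method \cite{Chen75}. We start from the local expansion of \cite{LX}. We also borrow the idea of a recursive inequality for tail probabilities from \cite{CFS}, and that of a recursive concentration bound from \cite{CS04}. The main new step is to compare the tails of $W-a$ and $Y$ across a grid of thresholds, in such a way that the errors caused by the discontinuity of the test function do not accumulate.

Section~\ref{secmain} contains the main results and Section~\ref{secex} three examples, the last of which shows that the exponent $1/4$ is sharp. The main results are proved in Section~\ref{secproof}.

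\section{The main results}\label{secmain}

Let $\{X_i: i\in\ci\}$ be a finite family of non-negative integer valued random variables with finite third moments. As in \cite{LX}, we use the following condition from \cite{CS04}.

\medskip
\noindent(LD2) For every $i\in\ci$ there are sets $i\in A_i\subset B_i\subset\ci$ such that $X_i$ is independent of $\{X_j:j\notin A_i\}$, and $\{X_j:j\in A_i\}$ is independent of $\{X_j:j\notin B_i\}$.

\medskip
\noindent We call the neighbourhoods \emph{symmetric} if $j\in A_i$ implies $i\in A_j$, as is the case for a dependency graph. Put
\[
W=\sum_{i\in\ci}X_i,\quad Z_i=\sum_{j\in A_i}X_j,\quad Z_i'=\sum_{j\in B_i}X_j,\quad W_i=W-Z_i,\quad W_i'=W-Z_i'.
\]
With $\mu_i=\E X_i$ and $\nu_i=\E[(X_i-\mu_i)Z_i]$, the moment term of \cite{LX} is given by
\begin{equation}\label{zeta}
\zeta_i=|\nu_i|Z_i'+|X_i-\mu_i|\,Z_i\big(Z_i'-Z_i/2-1/2\big),\qquad \Gamma=\sum_{i\in\ci}\E\zeta_i .
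\end{equation}
Throughout, $a<\mu$ and $k>\la=\mu-a$ are integers, $Y$, $x$ and $R$ are as in the introduction, and
\[
\delta=\la-\sigma^2,\quad \tau=\frac{1+x}{\sqrt\la},\quad v=1+9\tau,\quad N=1+\frac{(k-\la)^2}{k},\quad \omega(y)=\min\{y,\sqrt y\}.
\]
Note that $N\le1+x^2$. We write $\E[\xi;A]=\E[\xi\bone_A]$. The positive constants $c$, $C$ and those implied by $O(\cdot)$ are absolute unless we say otherwise, and they may change from line to line.

Our first theorem needs no exponential moments. For an integer $L\ge1$, its remainder is the truncated third moment
\[
\eps_L=\sum_{i\in\ci}\E[\chi_i;\,Z_i^*>L],
\]
where $Z_i^*=\max_{j\in B_i}Z_j'$ and $\chi_i=\zeta_i+\E\zeta_i+|X_i-\mu_i|(Z_i+1)\,\E Z_i'$.

\begin{thm}\label{thm1}
Assume (LD2) with symmetric neighbourhoods. For any integer $L\ge1$, put
\[
\eta=\frac{|\delta|+\tau v^{2L}\Gamma}{\la},\qquad \eta'=\tau\,\omega\Big(\frac{Lv^{2L}\Gamma}{\la}\Big).
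\]
If $\eta+\eta'\le c$, then
\[
\PP(W-a\ge k)=\PP(Y\ge k)\,e^{O(N\eta+\eta')}+O(\eps_L/k).
\]
Without symmetry, the same holds with $\Gamma$ and $\eps_L$ replaced by $L\Gamma$ and $L\eps_L$.
\end{thm}

\begin{cor}\label{cor1}
Assume (LD2) with symmetric neighbourhoods and $Z_i'\le L$ for all $i$. If $1+x\le\sqrt\la/L$ and $|\delta|+\tau\Gamma\le c\la$, then
\begin{equation}\label{bounded}
|\ln R|\le C\Big\{(1+x^2)\frac{|\delta|}{\la}+(1+x)(L+x^2)\frac{\Gamma}{\la^{3/2}}\Big\}.
\end{equation}
\end{cor}

\begin{rem}
The constant in \eqref{bounded} does not depend on $L$ or on the sizes of the neighbourhoods, and the right-hand side need not be small. No conditional quantity has to be estimated. By Example~\ref{exbin}, the terms $x^2|\delta|/\la$ and $x^3\Gamma/\la^{3/2}$ are both of the right order.
\end{rem}

The next two theorems remove the remainder $\eps_L$ for unbounded summands. The first gives \eqref{goal} in Cram\'er's full range.

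\begin{thm}\label{thm2}
Assume (LD2). Suppose that $|B_i|\le\kappa$, $|\{j:i\in B_j\}|\le\kappa$ and $\E e^{\beta X_i}\le b$ for all $i$, where $\beta>0$, and put
\[
\Gamma^*=\Gamma+\sum_{i\in\ci}\E[e^{\beta X_i};X_i\ge2].
\]
There are $c,C$, depending only on $\kappa,\beta,b$, such that if $1+x\le c\sqrt\la$ and $|\delta|+\tau\Gamma^*\le c\la$, then
\[
|\ln R|\le C\Big\{(1+x^2)\frac{|\delta|}{\la}+(1+x^3)\frac{\Gamma^*}{\la^{3/2}}\Big\}.
\]
\end{thm}

\begin{thm}\label{thm3}
Assume (LD2) with symmetric neighbourhoods of arbitrary sizes, and suppose that $\sum_{i\in\ci}\E e^{\beta Z_i'}\le\la^b$ for some $\beta>0$ and $b\ge1$. There are $c,C$, depending only on $\beta,b$, such that if $1+x\le c\la^{1/4}$ and $|\delta|+\tau\Gamma\le c\la$, then
\begin{equation}\label{quarter}
|\ln R|\le C\Big\{(1+x^2)\frac{|\delta|}{\la}+(1+x)(\ln\la+x^2)\frac{\Gamma}{\la^{3/2}}+\la^{-b}\Big\}.
\end{equation}
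\end{thm}

\begin{rem}
Proposition~\ref{propsharp} shows that Theorem~\ref{thm3} is false for every exponent larger than $1/4$, even when $\max_i\E e^{Z_i'}$ is bounded. The terms $L$ in \eqref{bounded} and $\ln\la$ in \eqref{quarter} matter only while they exceed $x^2$. We do not know whether they can be removed for neighbourhoods of arbitrary size. We have not evaluated our constants, so \eqref{LXbound} remains preferable for numerical work at small $x$.
\end{rem}

These results follow from a theorem that assumes no dependence structure. If $W$ is integer valued with mean $\mu$ and variance $\sigma^2\in(0,\infty)$, its discrete zero-biased distribution \cite{GX06} is given by $\PP(W^\star=m)=\sigma^{-2}\E[W-\mu;W>m]$. Equivalently,
\begin{equation}\label{zb}
\E[(W-\mu)g(W)]=\sigma^2\,\E\Delta g(W^\star)
\end{equation}
whenever $\Delta g(m):=g(m+1)-g(m)$ is bounded. The numbers
\[
r_m=\sigma^2\{\PP(W>m)-\PP(W^\star>m)\},\qquad m\in\Z,
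\]
vanish when $W$ is translated Poisson. Below, intervals are intervals of integers, and $I+J=\{i+j:i\in I,j\in J\}$.

\begin{thm}\label{thm4}
Let $W$ be integer valued with $0<\sigma^2<\infty$. Suppose that $\eps\ge0$ and $\gamma_{st}\ge0$ are such that, for every finite interval $I$,
\begin{equation}\label{dom}
\sum_{m\in I}(|r_m|-\eps)_+\le\sum_{s,t\ge0}\gamma_{st}\,\PP\big(W\in I+[-s,t+1]\big).
\end{equation}
Put $G_0=\sum\gamma_{st}v^s$, $G_1=\sum(s+t)\gamma_{st}v^s$, $\eta=(|\delta|+\tau G_0)/\la$ and $\eta'=\tau\,\omega(G_1/\la)$. If $\eta+\eta'\le c$, then
\[
\PP(W-a\ge k)=\PP(Y\ge k)\,e^{O(N\eta+\eta')}+O(\eps/k).
\]
\end{thm}

\section{Examples}\label{secex}

\subsection{Poisson-binomial trials}

Let $X_1,\dots,X_n$ be independent indicators with means $p_i$. With $A_i=B_i=\{i\}$ we have $\Gamma=\sum_ip_i^2(1-p_i)\le\sigma^2$.

\begin{prop}
If $|\delta|+\tau\Gamma\le c\la$, then $|\ln R|\le CN(|\delta|+\tau\Gamma)/\la$.
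\end{prop}

\begin{proof}
Identity \eqref{rid} below gives $r_m=\sum_ip_i^2(1-p_i)\PP(W_i=m)$. Since $W-W_i\in\{0,1\}$, condition \eqref{dom} holds with $\eps=0$ and the single coefficient $\gamma_{00}=\Gamma$. Apply Theorem~\ref{thm4} with $G_0=\Gamma$ and $G_1=0$.
\end{proof}

For $a=\lfloor\sum_ip_i^2\rfloor$ we have $0\le\delta<1$, so \eqref{goal} holds for $1+x\le c\sqrt\la$, whatever the $p_i$. An improvement for this choice of $a$ was conjectured in \cite[Remark~3.4]{LX}.

\subsection{2-runs}

Let $\xi_1,\dots,\xi_n$ be independent indicators with mean $p\le2/3$, where $n\ge9$ and indices are read modulo $n$. Let $X_i=\xi_i\xi_{i+1}$. Then $\mu=np^2$ and $\sigma^2=np^2(1-p)(1+3p)\in[\mu,4\mu/3]$.

\begin{prop}
If $a=\lfloor\mu-\sigma^2\rfloor$ and $1+x\le cp\sqrt n$, then
\[
|\ln R|\le C\Big\{\frac{1+x^2}{np^2}+\frac{1+x^3}{\sqrt n}\Big\}.
\]
\end{prop}

\begin{proof}
Take $A_i=[i-1,i+1]$ and $B_i=[i-2,i+2]$. Then $|\nu_i|\E Z_i'\le Cp^4$. The second term of $\zeta_i$ is bounded and vanishes unless $Z_i'\ge2$, an event of probability at most $10p^3$. Thus $\Gamma\le Cnp^3$. Since $0\le\delta<1$, Corollary~\ref{cor1} with $L=5$ gives the claim.
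\end{proof}

In particular, $R\to1$ for all $x=o(n^{1/6})$, uniformly in $n^{-1/3}\le p\le2/3$. The bound of \cite[\S3.6]{LX} needs $x=O(\sqrt{\ln n})$. The bound $C(p+px^2+x^3/\sqrt n)$ of \cite{CFS}, which is for $a=0$, needs $p\to0$ and $x=o(p^{-1/2})$.

\subsection{Edges in a random induced subgraph}

Let $H$ be a $d$-regular graph on $n$ vertices, with $d\ge2$ and no cycle shorter than $5$. Retain each vertex independently with probability $p\le d^{-2}$, and let $X_e$ indicate that both ends of the edge $e$ are retained. Then $\mu=ndp^2/2$ and $\sigma^2=\mu\{1-p^2+2(d-1)p(1-p)\}\asymp\mu$. We take $a=\lfloor\mu-\sigma^2\rfloor$.

\begin{prop}\label{propsharp}
Suppose that $\mu\ge n^\alpha$ with $\alpha>0$. There are $c,C$, depending only on $\alpha$, such that for $1+x\le c\la^{1/4}$,
\begin{equation}\label{edges}
|\ln R|\le C\Big\{\frac{1+x^2}{\la}+(1+x)(\ln n+x^2)\sqrt{\frac dn}\Big\}.
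\end{equation}
On the other hand, there is a sequence of such models, with $\alpha=1/3$, $\la\to\infty$ and $x\asymp\la^{1/4}(\ln\la)^{3/2}$, along which the right-hand sides of \eqref{quarter} and \eqref{edges} tend to $0$ while $R\to\infty$.
\end{prop}

\begin{proof}
Let $A_e$ consist of the edges meeting $e$, and $B_e$ of the edges meeting some edge of $A_e$. The edges incident to the neighbours of a given vertex form a tree on $d^2+1$ vertices, and $B_e$ is the union of two such trees. So $Z_e'$ is at most twice the number of retained vertices in a set of size at most $2d^2+2$, and $\E e^{Z_e'}\le C$. The hypothesis of Theorem~\ref{thm3} therefore holds for large $\la$, with $\beta=1$ and $b=1+2/\alpha$.

Next, $0\le\nu_e\le2p^2$ and $\zeta_e\le\nu_eZ_e'+X_eZ_e'(Z_e'-1)+p^2(Z_e')^2$. The set $B_e$ has at most $2d^2$ edges, and each edge meets at most $2d$ others. Counting pairs of edges gives $\E(Z_e')^2\le Cd^2p^2$ and $\E[Z_e'(Z_e'-1)\mid X_e=1]\le Cdp$. Hence $\Gamma\le C\mu dp$ and $\Gamma/\la^{3/2}\le C\sqrt{d/n}$, and \eqref{edges} follows from \eqref{quarter}.

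For the second claim, let $q\to\infty$ through the primes. The incidence graph of the projective plane of order $q$ is $(q+1)$-regular and has girth $6$. It has $2(q^2+q+1)$ vertices and more than $q^3$ edges. Let $H$ consist of $\lceil q^9/\ln^2q\rceil$ disjoint copies of it, and take $p=q^{-4}$ and $k=\lceil\la+q^3/2\rceil$. Then
\[
\la\sim\frac{q^4}{\ln^2q},\qquad x\sim\frac{q\ln q}2,\qquad \sqrt{\frac dn}\asymp\frac{\ln q}{q^5},
\]
so both right-hand sides tend to $0$. If the first copy is retained entirely and the other copies contribute at least $\mu-1-2\sigma$ edges, then $W-a\ge k$. By Chebyshev's inequality, $\PP(W-a\ge k)\ge\frac34q^{-8(q^2+q+1)}\ge e^{-Cq^2\ln q}$. Chernoff's bound gives $\PP(Y\ge k)\le e^{-x^2/3}\le e^{-cq^2\ln^2q}$. Thus $R\to\infty$.
\end{proof}

\section{The proofs of the main results}\label{secproof}

We prove Theorem~\ref{thm4} first, and then verify \eqref{dom} under (LD2).

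Write $\pi_j=\PP(Y=j)$ and $\oF_j=\PP(Y\ge j)$. We use the standard facts that $\oF_{\lfloor\la\rfloor}\ge c$ for all $\la$, and $\pi_{\lfloor\la\rfloor}\ge c/\sqrt\la$ for $\la\ge1/2$. For an integer $j>\la$ put
\[
\tau_j=\frac{j-\la+\sqrt\la}{\la},\qquad v_j=1+9\tau_j .
\]
These increase with $j$, and $\tau_k=\tau$. Also $\tau_j\ge\la^{-1/2}$ and $j/\la\le1+\tau_j\le2j/\la$. Define
\[
\varphi(i)=\int_1^\infty s^{i-1}e^{-\la(s-1)}\,ds\quad(i\in\Z),\qquad
\psi(i)=\int_0^1s^{i-1}e^{-\la(s-1)}\,ds\quad(i\ge1).
\]
For $i\ge1$ these are incomplete gamma integrals, equal to $(1-\oF_i)/(i\pi_i)$ and $\oF_i/(i\pi_i)$ respectively; the first is used in \cite{CFS}. Integration by parts gives
\begin{equation}\label{rec}
\la\varphi(i+1)-i\varphi(i)=1,\qquad \la\psi(i+1)-i\psi(i)=-1 .
\end{equation}
Taking a difference in $i$ multiplies the integrands by $s-1$. So $\varphi$, $\Delta\varphi$, $\Delta^2\varphi$ are positive, increasing and vanish at $-\infty$, while $\psi$, $-\Delta\psi$, $\Delta^2\psi$ are positive, decreasing and vanish at $+\infty$.

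\begin{lma}\label{lmP}
For every integer $j>\la$:
\begin{itemize}
\item[(i)] $1+c\tau_j\le\oF_{j-1}/\oF_j\le1+\tau_j$ and $j\oF_j\le\la\oF_{j-1}\le2j\oF_j$;
\item[(ii)] $\oF_j\,\Delta\varphi(j-1)\le C/j$ and $\oF_j\,\Delta^2\varphi(j-2)\le C\la\tau_j/j^2$;
\item[(iii)] $|\Delta\psi(j)|\le1/j$ and $\Delta^2\psi(j)\le C\tau_j/\la$.
\end{itemize}
\end{lma}

\begin{proof}
Let $m_j=\E[Y-\la\mid Y\ge j]=\la\pi_{j-1}/\oF_j=1/\psi(j)$. Since $\E(Y-j)_+^2\le\E[(Y-\la)(Y-j)_+]=\la\oF_j$, we have $m_j\le j-\la+\sqrt\la$. Conversely, $m_j\ge j-\la$ and $m_j\ge\E(Y-\la)_+=\la\pi_{\lfloor\la\rfloor}$. The first of these lower bounds is at least $c\sqrt\la$ if $\la<1/2$, and the second is if $\la\ge1/2$. Hence
\begin{equation}\label{mj}
c\la\tau_j\le 1/\psi(j)\le\la\tau_j .
\end{equation}
Together with $\la\oF_{j-1}=\E[Y;Y\ge j]$, this proves (i).

Let $\xi$ have the gamma distribution with shape $j$ and scale $1$. A change of variable gives
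\begin{equation}\label{gam}
\oF_j\,\Delta^n\varphi(j-n)=\psi(j)\,\E(1-\la/\xi)_+^n,\qquad n=1,2 .
\end{equation}
By concavity, $1-\la/\xi\le(j-\la)/j+\la(\xi-j)/j^2$. So the $L^2$ norm of $(1-\la/\xi)_+$ is at most $\la\tau_j/j$, and (ii) follows from \eqref{mj}.

By \eqref{rec}, $j\Delta\psi(j)=(j-\la)\psi(j+1)-1\ge-1$. Taking a difference in $j$, we get $j\Delta^2\psi(j)=\psi(j+1)+(j-\la)\Delta\psi(j+1)\le\psi(j)\le C\la^{-1/2}\le C\tau_j$. This proves (iii).
\end{proof}

Until the end of the proof of Theorem~\ref{thm4} we assume its hypotheses, with $\bar\eta:=\eta+\eta'$ below a sufficiently small absolute constant. In particular, $\la/2\le\sigma^2\le2\la$. Put $V=W-a$, $V^\star=W^\star-a$, $T_m=\PP(V\ge m)$ and $T_m^\star=\PP(V^\star\ge m)$. We shift the index of $r$ by $a$, so that $r_{m-1}=\sigma^2(T_m-T_m^\star)$ and \eqref{dom} holds with $V$ in place of $W$. For $\la<j\le k$ let
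\[
M_j=\sup_{m\le j}T_m\,v_j^{\,m-j}\le1 .
\]
The next lemma takes the place of the coefficients $\theta_i$ in \eqref{LXbound}.

\begin{lma}\label{lmspike}
For $\la<j\le k$, we have $|r_{j-1}|\le C(\la\bar\eta M_j+\eps)$.
\end{lma}

\begin{proof}
Write $M=M_j$ and $w(m)=v_j^{(j-m)_+}$, so that $T_m\le Mw(m)$ for all $m\in\Z$. Taking $I=\{j-1\}$ in \eqref{dom} gives $|r_{j-1}|\le\eps+G_0v_jM$. This suffices if $\tau_j\ge1/20$, so assume $\tau_j<1/20$. Put
\[
\ell=G_0/\la+\omega(G_1/\la),\qquad h=\lfloor32\ell\rfloor+1,\qquad\eps'=\eps/\sigma^2 .
\]
Since $\tau_j\ell\le\bar\eta$, we have $h\tau_j\le1/20+32\bar\eta$, and so $v_j^h\le2$. Let
\[
Q=\sup_m\frac{\PP(m\le V<m+h)}{w(m)}\le M .
\]
If $I=[m,m+h-1]$, then $I+[-s,t+1]$ is covered by at most $2+(s+t)/h$ intervals of $h$ points, none starting below $m-s$. As $G_1/(h\la)\le\omega(G_1/\la)$, condition \eqref{dom} yields
\[
\sum_{i\in I}(|r_i|-\eps)_+\le(2G_0+G_1/h)\,Qw(m)\le4\sigma^2\ell\,Qw(m).
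\]
Some term of this sum is at most the average. Hence for every $m$ there are $i'\in[m-h+1,m]$ and $i''\in[m,m+h-1]$ such that
\begin{equation}\label{good}
|T_i-T_i^\star|\le\eps'+\frac{8\ell}{h}\,Qw(m)\qquad\text{for }i\in\{i',i''\}.
\end{equation}
Note that $8\ell/h\le1/4$. Taking $m=j$, we obtain $T_j^\star\le T^\star_{i'}\le T_{j-h+1}+\eps'+M\le3M+\eps'$.

By \eqref{zb}, $\E(V-j)_+^2\le\E[(V-\la)(V-j)_+]=\sigma^2T_j^\star$. Therefore $\E(V-j)_+\le\sigma(T_jT_j^\star)^{1/2}\le\sigma(3M+\eps')$, and for every $m$,
\begin{equation}\label{lip}
\PP(V^\star=m)=\frac{\E[V-\la;V>m]}{\sigma^2}\le\frac{(j-\la)T_m+\E(V-j)_+}{\sigma^2}\le C\tau_j(M+\eps')w(m).
\end{equation}
Since $T_{i''}\le T_m\le T_{i'}$, it follows from \eqref{good} and \eqref{lip} that, for every $m$,
\begin{equation}\label{all}
|T_m-T_m^\star|\le\eps'+\Big\{\frac{8\ell}{h}Q+C(h-1)\tau_j(M+\eps')\Big\}w(m).
\end{equation}
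We bound $T_m-T_{m+h}$ by using \eqref{all} at $m$ and $m+h$, and \eqref{lip} in between. This gives $Q\le2\eps'+Q/2+Ch\tau_j(M+\eps')$, so $Q\le C(h\tau_jM+\eps')$. Substitute this in \eqref{all} with $m=j$ and use $h-1\le32\ell$. The result is $|T_j-T_j^\star|\le C(\ell\tau_jM+\eps')$, as required.
\end{proof}

Let $r_m'=\operatorname{sign}(r_m)(|r_m|-\eps)_+$, so that $|r_m-r'_m|\le\eps$. By \eqref{dom},
\begin{equation}\label{rtail}
\sum_{m\in\Z}|r_m'|\le G_0,\qquad\sum_{m\ge i}|r_m'|\le G_0M_jv_j^{\,j-i}\quad(i\le j,\ \la<j\le k).
\end{equation}
We shall follow, from one threshold to the next, not $T_j$ itself but
\[
S_j=\oF_j\Big\{1-\delta\sum_{m\le j-1}\PP(V=m)\Delta\varphi(m)-\sum_{m\le j-2}r_m'\,\Delta^2\varphi(m)\Big\}.
\]

\begin{lma}\label{lmS}
There is an absolute constant $C_1$ such that, for $\la<j\le k$,
\begin{equation}\label{TS}
|T_j-S_j|\le C_1(\bar\eta M_j+\eps/j),
\end{equation}
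and, if $\la<j<j'\le k$ and $j'-j=\lceil1/\tau_{j'}\rceil$,
\begin{equation}\label{SS}
\big|S_{j'}-(\oF_{j'}/\oF_j)S_j\big|\le C_1\eta M_{j'} .
\end{equation}
\end{lma}

\begin{proof}
Let $f_j(i)=-\oF_j\varphi(i)$ for $i\le j$, and $f_j(i)=-(1-\oF_j)\psi(i)$ for $i\ge j$. The two formulas agree at $i=j$. By \eqref{rec}, $f_j$ is a bounded solution of the Stein equation
\[
\la f_j(i+1)-if_j(i)=\bone_{\{i\ge j\}}-\oF_j
\]
on the whole of $\Z$. Using \eqref{zb} and $\Delta f_j(i)=\sum_{m<i}\Delta^2f_j(m)$, we get
\begin{equation}\label{stein}
T_j-\oF_j=\la\E\Delta f_j(V)-\sigma^2\E\Delta f_j(V^\star)=\delta\,\E\Delta f_j(V)+\sum_mr_m\Delta^2f_j(m).
\end{equation}
The numbers $\Delta^2f_j(m)$ sum to zero. They are all negative except for
\[
\Delta^2f_j(j-1)=\oF_j\Delta\varphi(j-1)+(1-\oF_j)|\Delta\psi(j)|\le C/j .
\]
So replacing $r$ by $r'$ in \eqref{stein} costs at most $C\eps/j$. The terms with $V\le j-1$ and those with $m\le j-2$ then add up to $S_j-\oF_j$. By Lemma~\ref{lmP}(iii) and \eqref{rtail}, the others are bounded in absolute value by
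\[
|\delta|T_j/j+C|r_{j-1}|/j+CG_0M_j\tau_j/\la .
\]
Now \eqref{TS} follows from Lemma~\ref{lmspike}.

For \eqref{SS}, put $d=j'-j$. Since $(d-1)\tau_{j'}<1$, we have $v_{j'}^d\le e^9v_{j'}\le Cj'/\la$. By \eqref{rtail}, the left-hand side of \eqref{SS} is at most
\[
|\delta|\,M_{j'}v_{j'}^d\,\oF_{j'}\Delta\varphi(j'-1)+G_0M_{j'}v_{j'}^{d+1}\,\oF_{j'}\Delta^2\varphi(j'-2),
\]
which is at most $C\eta M_{j'}$ by Lemma~\ref{lmP}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Start from $k$, and step down from $j'$ to $j'-\lceil1/\tau_{j'}\rceil$ for as long as the result exceeds $\la$. This gives a grid $\la<k_0<\dots<k_n=k$ with $n\le(k-\la)\min\{1,\tau\}$. Considering $k\ge2\la$ and $k<2\la$ separately, we see that $n+1\le CN$. Put $U_j=T_j+3C_1\eps/j$. We first show that, for an absolute constant $K\ge15$,
\begin{equation}\label{env}
M_j\le KU_j\qquad\text{at every grid point }j.
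\end{equation}

Let $j=k_0$. Then $j-\lfloor\la\rfloor\le\lceil1/\tau_j\rceil$, so Lemma~\ref{lmP}(i) gives $c\le\oF_{\lfloor\la\rfloor}\le e(1+\tau_j)\oF_j$. Thus both $1/v_j$ and $\la/j$ are at most $C\oF_j$. By Lemma~\ref{lmP}(ii) and \eqref{rtail}, $|S_j-\oF_j|\le C\eta\la/j$, whence
\begin{equation}\label{base}
S_{k_0}=\oF_{k_0}(1+O(\eta)).
\end{equation}
Consequently $M_j\le T_j+1/v_j\le T_j+CS_j$. Together with \eqref{TS}, this gives \eqref{env} at $k_0$ and fixes $K$.

Suppose that \eqref{env} holds at a grid point $j$, and let $j'=j+d$ be the next one. Put $q=\oF_{j'}/\oF_j$. Lemma~\ref{lmP}(i) gives $q/j\le2/j'$ and $1/q\le(1+\tau_{j'})^d\le ev_{j'}$. Since $d\tau_{j'}\ge\max\{1,\tau_{j'}\}$, it also gives
\[
qv_{j'}^d\ge\Big(1+\frac{8\tau_{j'}}{1+\tau_{j'}}\Big)^d\ge5 .
\]
It follows that
\[
M_{j'}\le\max\{T_{j'},\,T_j/v_{j'},\,M_jv_{j'}^{-d}\}\le\max\{T_{j'},\,KqU_j/5\}.
\]
If $M_{j'}\le T_{j'}$, then \eqref{env} holds at $j'$. Otherwise, \eqref{TS} and \eqref{SS} give
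\[
qU_j\le3U_{j'}+C_1\bar\eta(2M_{j'}+qM_j)\le3U_{j'}+2C_1K\bar\eta\,qU_j .
\]
For small $\bar\eta$ this implies $qU_j\le5U_{j'}$, so again $M_{j'}\le KU_{j'}$. This proves \eqref{env}.

By \eqref{env} and \eqref{TS},
\begin{equation}\label{MS}
M_j\le C(|S_j|+\eps/j)\qquad\text{at every grid point }j.
\end{equation}
Hence \eqref{SS} becomes $S_{j'}=(1+O(\eta))\,qS_j+O(\eps/j')$. Iterating from \eqref{base}, we obtain
\begin{equation}\label{iter}
S_k=\oF_k\,e^{O(N\eta)}+O\Big(\eps\sum_{i=1}^n(1+C\eta)^{n-i}\frac{\oF_k}{k_i\oF_{k_i}}\Big).
\end{equation}
For consecutive grid points $j$ and $j'=j+d$ we have $1\le d\tau_{j'}=d\tau_j+d^2/\la\le d\tau_j+(d\tau_j)^2$, so $d\tau_j\ge1/2$. By Lemma~\ref{lmP}(i), $\oF_{j-1}/\oF_{j'-1}\ge1+c$, and therefore
\[
\frac{\oF_k}{k_i\oF_{k_i}}\le\frac{2\oF_{k-1}}{k\oF_{k_i-1}}\le\frac2k(1+c)^{-(n-i)} .
\]
For small $\eta$, the last term of \eqref{iter} is thus $O(\eps/k)$. Finally, \eqref{TS} and \eqref{MS} give $T_k=(1+O(\bar\eta))S_k+O(\eps/k)$, which completes the proof.
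\end{proof}

We now turn to local dependence, with $r_m$ indexed as in Section~\ref{secmain}. The difficulty is that $\zeta_i$ depends on all the variables in $B_i$, and (LD2) does not make these independent of anything. We get around this by splitting $\zeta_i$ into products that can be decoupled one at a time.

\begin{lma}\label{lmLD}
Assume (LD2) with symmetric neighbourhoods. For every integer $L\ge1$ and every finite interval $I$,
\begin{equation}\label{LD}
\sum_{m\in I}|r_m|\le\Gamma\,\PP(W\in I+[-2L,3L])+\sum_{i\in\ci}\E\big[\chi_i;\,Z_i^*>L,\ W\in I+[-2L,3Z_i^*]\big].
\end{equation}
Without symmetry, this holds with the right-hand side multiplied by $2L$.
\end{lma}

\begin{proof}
We expand as in \cite{LX}. Let $g(y)=(y-m-1)_+$, so that $\Delta g(y)=\bone_{\{y>m\}}$. Since $X_i$ is independent of $W_i$, \eqref{zb} gives
\[
\sigma^2\PP(W^\star>m)=\sum_i\E\Big[(X_i-\mu_i)\sum_{s=0}^{Z_i-1}\bone_{\{W_i+s>m\}}\Big].
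\]
As $(X_i,Z_i)$ is independent of $W_i'$ and $\sum_i\nu_i=\sigma^2$, it follows that
\begin{equation}\label{rid}
r_m=\sum_i\Big\{\nu_i\PP(W_i'\le m<W)-\E\Big[(X_i-\mu_i)\sum_{s=0}^{Z_i-1}\bone_{\{W_i'\le m<W_i+s\}}\Big]\Big\}.
\end{equation}
Summing over $m\in I$, we get $\sum_{m\in I}|r_m|\le\sum_i\E[\zeta_i;W\in I+[0,Z_i']]$. Fix $i$ and put $\Omega_i=\{Z_i^*\le L\}$. The contribution of $\Omega_i^c$ is covered by the term $\zeta_i$ of $\chi_i$. It remains to bound $\E[\zeta_i;\Omega_i,W\in I+[0,L]]$.

Let $U$ be $W_j$ or $W_j'$ for some $j\in B_i$, so that $0\le W-U\le Z_i^*$. If $\xi,\xi'\ge0$ and $\xi$ is independent of $(\xi',U)$, then for every interval $J$,
\begin{equation}\label{dec}
\E[\xi\xi';\Omega_i,W\in J]\le\E\xi\;\E[\xi';U\in J+[-L,0]]\le\E\xi\;\E[\xi';W\in J+[-L,Z_i^*]].
\end{equation}
Write
\[
\zeta_i=\sum_{l\in B_i}|\nu_i|X_l+|X_i-\mu_i|\binom{Z_i}2+\sum_{j\in A_i}\sum_{l\in B_i\setminus A_i}|X_i-\mu_i|X_jX_l .
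\]
Call a term \emph{simple} if it is a function of the variables in a single $A_j$ with $j\in B_i$. For such a term $\xi$ we apply \eqref{dec} with $\xi'=1$ and $U=W_j'$. By symmetry, all the terms are simple except possibly those of the double sum with $l\notin A_j$. For these, symmetry gives $i,j\notin A_l$. We apply \eqref{dec} with $\xi=X_l$, $\xi'=|X_i-\mu_i|X_j$ and $U=W_l$, split the result according to $\Omega_i$, and on $\Omega_i$ treat $\xi'$ as a simple term. Since $\mu_l\E\xi'=\E[X_l\xi']$, adding up gives
\begin{align*}
\E[\zeta_i;\Omega_i,W\in I+[0,L]]\le{}&\E\zeta_i\;\PP(W\in I+[-2L,2L+Z_i^*])\\
&+\E Z_i'\;\E\big[|X_i-\mu_i|Z_i;\,\Omega_i^c,\,W\in I+[-L,L+Z_i^*]\big].
\end{align*}
Splitting the first probability according to $\Omega_i$ proves \eqref{LD}.

Without symmetry, bound the double sum on $\Omega_i$ by $L\sum_{l\in B_i\setminus A_i}|X_i-\mu_i|X_l$. The term $|X_i-\mu_i|X_l$ is simple if $i\in A_l$, and otherwise it is handled as above with $\xi'=|X_i-\mu_i|$. The claim follows because $X_i$ is independent of $Z_i'-Z_i$, so that
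\[
\E[|X_i-\mu_i|(Z_i'-Z_i)]=2\E[(X_i-\mu_i)_+(Z_i'-Z_i)]\le2\E[|X_i-\mu_i|Z_i(Z_i'-Z_i)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} and Corollary~\ref{cor1}]
For every $\eps\ge0$,
\begin{equation}\label{soft}
\sum_{m\in I}(|r_m|-\eps)_+\le\Big(\sum_{m\in I}|r_m|-\eps\Big)_+ .
\end{equation}
So Lemma~\ref{lmLD} gives \eqref{dom} with $\eps=\eps_L$ and the single coefficient $\gamma_{2L,3L}=\Gamma$. Without symmetry, both are multiplied by $2L$. Theorem~\ref{thm1} now follows from Theorem~\ref{thm4}. In the corollary, $\eps_L=0$ and $\tau L\le1$, so $v^{2L}\le e^{18}$. Hence $\eta'\le C(\tau\Gamma/\la)^{1/2}$ is small, and the other bound $\eta'\le C\tau L\Gamma/\la$ gives \eqref{bounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Constants may depend on $\kappa,\beta,b$, and we write $J^l=J+[-l,l]$. Join $i$ and $j$ if $j\in B_i$ or $i\in B_j$, and let $\operatorname{dist}$ be the graph distance. Put $D=2\kappa$. For $y\ge1$, the set $\mathcal N(i,y)=\{j:D^{\operatorname{dist}(i,j)}\le y\}$ has at most $y$ elements. Let $K=\kappa D^2$ and $\alpha=\beta/(8K)$. Choose an integer $y_0\ge1$ such that
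\begin{equation}\label{y0}
\sum_{y>y_0}by\,e^{-\beta y+\alpha Ky}\le\tfrac12 ,
\end{equation}
and put $L=Ky_0$.

Suppose that $Z_i^*>L$. Choose $j$ to maximise $X_jD^{-\operatorname{dist}(i,j)}$, and let $y=X_j$. Maximality gives $Z_j\le\kappa Dy$ and $Z_i^*\le KyD^{-\operatorname{dist}(i,j)}$. Therefore
\begin{equation}\label{climb}
\{Z_i^*>L\}\subset\bigcup_{y>y_0}\ \bigcup_{j\in\mathcal N(i,y)}\{X_j=y,\ Z_j\le Ky,\ Z_i^*\le Ky\}.
\end{equation}
Let $g(J)=\max_i\PP(W_i\in J)$. Since $X_j$ is independent of $W_j$ and $\PP(X_j=y)\le be^{-\beta y}$, \eqref{climb} implies
\[
g(J)\le\PP(W\in J^L)+\sum_{y>y_0}by\,e^{-\beta y}g(J^{Ky}).
\]
We iterate this, using $g\le1$ and \eqref{y0}. The outcome is $g(J)\le\sum_{l\ge0}\rho_l\PP(W\in J^l)$, where the $\rho_l\ge0$ do not depend on $J$ and $\sum_l\rho_le^{\alpha l}\le2e^{\alpha L}$.

On the event indexed by $(y,j)$ in \eqref{climb} we have $\chi_i\le Cy^3$. Also, each $j$ lies in $\mathcal N(i,y)$ for at most $y$ values of $i$. So the last sum in \eqref{LD} is at most
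\[
C\sum_{j\in\ci}\sum_{y>y_0}y^4\,\PP(X_j=y)\,g(I^{4Ky}).
\]
For small $\tau$ we have $v\le e^{\alpha/2}$, and so $(1+2l)v^l\le Ce^{\alpha l}$ for all $l\ge0$. Thus \eqref{dom} holds with $\eps=0$ and
\[
G_0+G_1\le C\Gamma+C\sum_j\E[X_j^4e^{\beta X_j/2};X_j\ge2]\le C\Gamma^* .
\]
The claim follows from Theorem~\ref{thm4}, since $\eta'\le\tau G_1/\la$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Constants may depend on $\beta,b$. The constant $c$ of the statement is chosen last, and it forces $\la$ to be large. Let $Z^*=\max_iZ_i'$. By hypothesis $|\ci|\le\la^b$ and $\E e^{\beta Z^*}\le\la^b$. Hence $\E(Z^*)^3\le C(\ln\la)^3$ and $\chi_i\le C(Z^*+\ln\la)^3$. Put $L_2=\lceil K(x^2+\ln\la)\rceil$, where $K=K(\beta,b)\ge1$ is so large that
\[
\eps:=\la^{b+3}\,\E[(Z^*)^3;Z^*>L_2]\le\la^{-b}e^{-3x^2}.
\]
We claim that there is an $L\le C\min\{1/\tau,\,x^2+\ln\la\}$ such that \eqref{dom} holds with this $\eps$ and
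\begin{equation}\label{claim}
G_0\le C\Gamma+\la^{-b},\qquad G_1\le CL\Gamma+\la^{-b}.
\end{equation}
This implies the theorem. Indeed, $\eta$ and $\eta'\le(\tau^2G_1/\la)^{1/2}$ are then small, and $N\eta+\eta'$ is bounded by the right-hand side of \eqref{quarter}. By Lemma~\ref{lmP}(i), $\oF_k\ge(1+\tau)^{-(k-\la+1)}\oF_{\lfloor\la\rfloor}\ge C^{-1}e^{-2x^2}$. So the main term in Theorem~\ref{thm4} is at least $C^{-1}e^{-3x^2}$, and the term $O(\eps/k)$ changes its logarithm by $O(\la^{-b})$.

If $x\le\la^{1/6}$, then $\tau L_2\le C$, and the claim follows from \eqref{LD} and \eqref{soft} with $L=L_2$.

Now let $x>\la^{1/6}$. Put $L_1=\lceil1/\tau\rceil$, $u=\lceil15(b+1)\rceil$ and $L=uL_1$. Then $\la^{1/4}\le L_1\le2x^2$ and $L_2\le C\sqrt\la$. Moreover $\tau L_2\le C(1+x)^4L_1/\la$, so the restriction $1+x\le c\la^{1/4}$ ensures that
\begin{equation}\label{twoscale}
v^{L_2}\le e^{\beta L_1/2}.
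\end{equation}
The last sum in \eqref{LD} is at most
\begin{equation}\label{rest}
\eps/2+\la^{b+2}\,\PP(L<Z^*\le L_2,\ W\in J),\qquad J=I+[-2L,3L_2].
\end{equation}
We split this event according to whether some $Z_j$ exceeds $L_1$. Since $Z_j$ is independent of $W_j'$,
\begin{align}
\sum_j\PP(Z_j>L_1,\,Z^*\le L_2,\,W\in J)&\le\sum_j\PP(Z_j>L_1)\,\PP(W_j'\in J+[-L_2,0])\notag\\
&\le\la^be^{-\beta L_1}\big\{\PP(W\in J+[-L_2,L_2])+\PP(Z^*>L_2)\big\}.\label{big}
\end{align}

Suppose next that $\max_jZ_j\le L_1$ and $Z_i'>L$. Call $(l_1,\dots,l_u)\in B_i^u$ \emph{separated} if $l_t\notin A_{l_s}$ whenever $s<t$. Removing fewer than $u$ of the sets $A_l$ from $B_i$ leaves variables whose sum is at least $L_1$. Hence $\sum X_{l_1}\cdots X_{l_u}\ge L_1^u$, the sum being over separated sequences. For such a sequence, let $U$ be the sum of the variables outside $A_{l_1}\cup\dots\cup A_{l_u}$. Then $0\le W-U\le u\max_jZ_j$. Applying the first part of (LD2) to $l_1,\dots,l_u$ in turn shows that $X_{l_1},\dots,X_{l_u},U$ are independent. Since $\E Z_i'/L_1\le\la^{-1/5}$, we obtain
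\begin{align}
&\sum_i\PP\big(Z_i'>L,\ \max_jZ_j\le L_1,\ W\in J\big)\le L_1^{-u}\sum_i\sum_{\text{separated}}\mu_{l_1}\cdots\mu_{l_u}\PP(U\in J+[-L,0])\notag\\
&\hspace{4cm}\le\la^{b-u/5}\big\{\PP(W\in J+[-L,uL_2])+\PP(Z^*>L_2)\big\}.\label{small}
\end{align}
Insert \eqref{big} and \eqref{small} in \eqref{rest}. The terms with $\PP(Z^*>L_2)$ add up to at most $\eps/2$. By \eqref{twoscale} and $v^{3L}\le C$, the other two contribute at most
\[
C\la^{2b+5/2}\big(e^{-\beta L_1/2}+\la^{-u/5}\big)\le\la^{-b}
\]
to $G_0+G_1$. With \eqref{LD} and \eqref{soft}, this proves \eqref{claim}.
\end{proof}

\begin{rem}\label{remLX}
Solving the Stein equation on all of $\Z$ also removes the last term of \eqref{LXbound} for $k\ge2$, with no change to the explicit constants; compare \cite[Remark~2.6]{LX}. By \cite[Lemma~4.1]{LX} and the monotonicity of $\Delta\varphi$ and $\Delta\psi$, we have $\bc_1\oF_k=\sup_m|\Delta f_k(m)|$ and $\bc_2\oF_k=\Delta^2f_k(k-1)$. Conditioning on the variables in $B_i$ in \eqref{rid} shows that $r$ is the difference of two non-negative sequences whose suprema add up to at most $\sum_i\theta_i\E\zeta_i$. The positive and negative parts of $\Delta^2f_k$ each have total mass $\Delta^2f_k(k-1)$, so \eqref{stein} gives
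\[
|R-1|\le\bc_2(\la,k)\sum_i\theta_i\E\zeta_i+\bc_1(\la,k)|\delta| .
\]
Finally, Lemma~\ref{lmP} gives $\bc_1\le\bc_2\le C/(k\oF_k)$. Restricting \eqref{gam} with $j=k$ to $\xi\ge k+\sqrt k$ and using \eqref{mj} gives $\bc_1\ge c/(k\oF_k)$. This is the order stated in the introduction.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCC95} Barbour, A.~D., Chen, L.~H.~Y. and Choi, K.~P. (1995). Poisson approximation for unbounded functions, I: Independent summands. \emph{Statist. Sinica} \textbf{5}, 749--766.

\bibitem{BX99} Barbour, A.~D. and Xia, A. (1999). Poisson perturbations. \emph{ESAIM Probab. Stat.} \textbf{3}, 131--150.

\bibitem{CZZ26} Cai, Z.-J., Zhang, J.-D. and Zhang, Z.-S. (2026). A sharper Cram\'er-type moderate deviation bound under local dependence. arXiv:2612.39049.

\bibitem{CV19} \v{C}ekanavi\v{c}ius, V. and Vellaisamy, P. (2019). On large deviations for sums of discrete $m$-dependent random variables. arXiv:1901.03348.

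\bibitem{Chen75} Chen, L.~H.~Y. (1975). Poisson approximation for dependent trials. \emph{Ann. Probab.} \textbf{3}, 534--545.

\bibitem{CC92} Chen, L.~H.~Y. and Choi, K.~P. (1992). Some asymptotic and large deviation results in Poisson approximation. \emph{Ann. Probab.} \textbf{20}, 1867--1876.

\bibitem{CFS} Chen, L.~H.~Y., Fang, X. and Shao, Q.-M. (2013). Moderate deviations in Poisson approximation: a first attempt. \emph{Statist. Sinica} \textbf{23}, 1523--1540.

\bibitem{CS04} Chen, L.~H.~Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. \emph{Ann. Probab.} \textbf{32}, 1985--2028.

\bibitem{FLS20} Fang, X., Luo, L. and Shao, Q.-M. (2019). Skewness correction in tail probability approximations for sums of local statistics. arXiv:1904.02623.

\bibitem{GX06} Goldstein, L. and Xia, A. (2006). Zero biasing and a discrete central limit theorem. \emph{Ann. Probab.} \textbf{34}, 1782--1806.

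\bibitem{LLL26} Liu, H.-L., Liu, S.-H. and Lu, D. (2026). Refined Cram\'er-type moderate deviations by Stein's method under dependence. arXiv:2610.29078.

\bibitem{LX} Liu, Q. and Xia, A. (2019). On moderate deviations in Poisson approximation. arXiv:1906.10016.

\bibitem{LZ23} Liu, S.-H. and Zhang, Z.-S. (2021). Cram\'er-type moderate deviations under local dependence. arXiv:2112.10946.

\bibitem{Petrov75} Petrov, V.~V. (1975). \emph{Sums of Independent Random Variables}. Springer, Berlin.

\bibitem{Roellin05} R\"ollin, A. (2005). Approximation of sums of conditionally independent variables by the translated Poisson distribution. \emph{Bernoulli} \textbf{11}, 1115--1128.

\end{thebibliography}

\end{document}
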